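# Young's theorem on finite unions of intervals, and exact exponential systems of density zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Young proved that a complete and minimal system of exponentials on an interval has a complete biorthogonal system. We show that this remains true on any two intervals and fails on three. For every $N\ge3$ there is a union of $N$ intervals that carries a complete and minimal system of exponentials with real, separated frequencies of density zero. Its biorthogonal system has infinite codimension. This disproves a conjecture of Baranov, Belov and Kuznetsov and answers their problem in the negative. We also prove that, on every finite union of intervals, the biorthogonal system is complete if and only if the frequencies have the critical density.

## 1. Introduction

Put $e_\lambda(t)=e^{2\pi i\lambda t}$. Call $\Lambda\subset\mathbb C$ *exact for* $E\subset\mathbb R$ if $\{e_\lambda\}_{\lambda\in\Lambda}$ is complete and minimal in $L^2(E)$. There is then a unique biorthogonal system $\{g_\lambda\}$. It is complete precisely when every $\varphi\in L^2(E)$ is determined by its nonharmonic Fourier series $\sum\langle\varphi,g_\lambda\rangle e_\lambda$. Let
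$$D_+(\Lambda)=\limsup_{R\to\infty}\frac{\#\{\lambda\in\Lambda:|\lambda|<R\}}{2R}.$$
When the limit exists, we call it the *density* of $\Lambda$. In this normalization the critical density is $|E|$.

### Known results

If $E$ is an interval, every exact set has density $|E|$, and its biorthogonal system is complete by Young's theorem [Y]. Baranov, Belov and Kuznetsov [BBK] studied finite unions of intervals. They showed that $D_+(\Lambda)\le|E|$. They also proved that the biorthogonal system is complete for two or three intervals, *assuming* $D_+(\Lambda)=|E|$. They posed the following.

**Conjecture.** Every exact set for a finite union of intervals satisfies $D_+(\Lambda)=|E|$.

**Problem.** Is the biorthogonal system always complete when $E$ is a union of four or more intervals, or a bounded measurable set?

Complete systems of subcritical density go back to Landau [La]; see [OU, BFLT] for later work. Those results do not provide minimality. Density bounds under uniform versions of minimality or completeness are discussed and extended in [Ni]. Incomplete biorthogonal systems are known for reproducing kernels in certain de Branges spaces [BB]. To my knowledge, the Problem was open, and the Conjecture was open for every number $N\ge2$ of intervals.

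### New results

Call $\Omega:\mathbb R\to[0,\infty)$ *admissible* if it is Lipschitz and $\int\Omega(x)(1+x^2)^{-1}dx<\infty$.

**Theorem A.** *Let $E$ be a union of disjoint compact intervals $I_1,\dots,I_N$, let $\ell=\max|I_j|$, and let $\Lambda\subset\mathbb C$ be exact for $E$. Exactly one of the following holds.*

*(i) $\Lambda$ has density $|E|$, and the biorthogonal system is complete.*

*(ii) $D_+(\Lambda)\le|E|-\ell$, and the closed span of the biorthogonal system contains no nonzero function supported on a single $I_j$. In particular, this span has infinite codimension.*

*Alternative (i) holds in each of these cases:*

*(a) $N\le2$;*

*(b) $\ell>|E|/2$;*

*(c) $\log\|g_\lambda\|\le\Omega(\operatorname{Re}\lambda)+C|\operatorname{Im}\lambda|$ for some admissible $\Omega$ and some $C$. This includes all uniformly minimal systems.*

**Theorem B.** *Let $N\ge3$ and let $q\ge3$ be odd. There is a union $E$ of $N$ disjoint intervals, with $\ell=\frac{q-1}{2q-1}|E|$, that has the following property. For every $d\in[0,|E|-\ell]$ there is a uniformly discrete set $\Lambda\subset\mathbb R$ of density $d$ that is exact for $E$ and whose biorthogonal system has infinite codimension.*

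For $N=q=3$ the set is
$$E=[-1,1]\cup[T-\tfrac12,T+\tfrac12]\cup[3T-1,3T+1],$$
where $T$ is any sufficiently large integer.

Thus the Conjecture and Young's theorem hold for all unions of $N$ intervals if and only if $N\le2$. The bound $|E|-\ell$ in (ii) and the constant $1/2$ in (b) are sharp. Every finite union of intervals has an exponential Riesz basis [KN]. Hence, for the sets of Theorem B, the upper densities of exact sets fill exactly
$$[0,|E|-\ell]\cup\{|E|\}.$$
Our examples have commensurable endpoints. We do not characterize the individual sets $E$ on which (ii) occurs.

The matrix in Section 3 develops the determinant construction of [BBK]. Matrix generating functions also appear in the theory of vector exponentials [AI]. The use of exponentially small perturbations of a lattice comes from [La, OU]. The proofs of the two theorems are independent.

## 2. Notation and quoted results

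We write $z=x+iy$, and $D(w,R)$ denotes an open disc. Let $PW_E$ be the space of functions $f(z)=\int_E\varphi(t)e^{2\pi itz}dt$ with $\varphi\in L^2(E)$, normed in $L^2(\mathbb R)$. For a number $a>0$ put $PW_a=PW_{[-a/2,a/2]}$.

A set $\Lambda$ is exact if and only if no nonzero $f\in PW_E$ vanishes on $\Lambda$ and there are $f_\lambda\in PW_E$ with $f_\lambda(\mu)=\delta_{\lambda\mu}$ for $\lambda,\mu\in\Lambda$. The function $f_\lambda$ is the transform of $\overline{g_\lambda}$. So we study
$$M=\overline{\operatorname{span}}\{f_\lambda\}\subset PW_E.$$

For a function of bounded type in $\mathbb C_\pm$, the *mean type* is $\limsup_{y\to+\infty}y^{-1}\log|f(\pm iy)|$. It is additive under multiplication. Besides basic Hardy and Paley–Wiener space theory, we use five classical theorems.

**(Q1) Cartwright–Levinson** [Le, Lectures 16–17]. Let $f\not\equiv0$ be entire with $|f(z)|\le C(1+|z|)^Ce^{\pi d|y|}$. Then $\log|f|\in L^1(dx/(1+x^2))$, and the nonzero zeros satisfy $\sum|\operatorname{Im}(1/\lambda)|<\infty$. The zeros, counted with multiplicity, have density $(\tau_++\tau_-)/2\pi\le d$, where $\tau_\pm$ are the two mean types.

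**(Q2) Krein** [Le, Lecture 16]. An entire function of bounded type and nonpositive mean type in both half-planes has exponential type zero.

**(Q3) Beurling–Malliavin** [BM1]. For every admissible $\Omega$ and every interval $I$, there is a nonzero $g\in PW_I$ with $|g|\le e^{-\Omega}$ on $\mathbb R$.

**(Q4) Beurling–Malliavin, in Redheffer's form** [BM2, Re]. Let $\lambda_n\in\mathbb C\setminus\{0\}$ and $c>0$. Suppose $\sum|1/\lambda_n-c/k_n|<\infty$ for distinct nonzero integers $k_n$. If $|I|>c$, then some nonzero function in $PW_I$ vanishes at every $\lambda_n$.

**(Q5) Minimum modulus** [Le, Lecture 11]. Let $f$ be holomorphic with $|f|\le e^A$ in $D(w,2eR)$, and let $|f(w)|\ge e^{-A}$. For $0<\sigma<1$ we have $|f|\ge e^{-C(\sigma)A}$ in $D(w,R)$, outside discs whose radii sum to at most $\sigma R$.

## 3. The generating matrix

In Sections 3 and 4, $\Lambda$ is exact for $E=\bigcup I_j$, where $I_j=[\alpha_j,\beta_j]$. Translating $\Lambda$ multiplies all exponentials by one function that is bounded above and below on $E$. So we may assume $\Lambda\cap\mathbb R=\emptyset$. By (Q1), applied to one $f_\lambda$, we have $D_+(\Lambda)<\infty$ and $\sum|\operatorname{Im}(1/\lambda)|<\infty$.

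Identify $f\in PW_E$ with the column $\mathbf f=(f^1,\dots,f^N)^T$ of its components in $\mathcal P=\bigoplus PW_{I_j}$. Thus $f=\Sigma\mathbf f$, where $\Sigma=(1,\dots,1)$. An entire vector function $\mathbf f$ lies in $\mathcal P+z\mathcal P$ if and only if
$$\frac{e^{-2\pi i\alpha_jz}f^j}{z+i}\in H^2(\mathbb C_+),\qquad\frac{e^{-2\pi i\beta_jz}f^j}{z-i}\in H^2(\mathbb C_-)\qquad(1\le j\le N).\tag{1}$$
If in addition $\mathbf f(w)=0$, then $\mathbf f/(z-w)\in\mathcal P$. Define
$$\mathcal F=\{\mathbf f\in\mathcal P+z\mathcal P:\ \Sigma\mathbf f=0\text{ on }\Lambda\}.$$
This space contains every $(z-\lambda)\mathbf f_\lambda$.

Suppose $\mathbf f\in\mathcal F$ and $\mathbf f(w)=0$. By completeness, $\mathbf f/(z-w)$ is zero if $w\notin\Lambda$, and is a multiple of $\mathbf f_w$ if $w\in\Lambda$. In particular, $k=\dim\mathcal F$ satisfies $1\le k\le N$.

Let $F$ be an $N\times k$ matrix whose columns form a basis of $\mathcal F$. Then $F(w)$ is injective for $w\notin\Lambda$. For $\lambda\in\Lambda$, the kernel of $F(\lambda)$ is spanned by the vector $c_\lambda$ for which
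$$\mathbf f_\lambda(z)=\frac{F(z)c_\lambda}{z-\lambda}.\tag{2}$$

**Lemma 1.** *If $v$ is a meromorphic vector and $Fv=\mathbf e$ is constant, then $v$ is holomorphic off $\Lambda$, and its principal part at $\lambda\in\Lambda$ is $(\Sigma\mathbf e)\,c_\lambda/(z-\lambda)$. If $k=N$, the zeros of $\det F$ are simple and form the set $\Lambda$.*

*Proof.* Off $\Lambda$, the matrix $F$ has local holomorphic left inverses. In a basis of $\mathbb C^k$ beginning with $c_\lambda$, we have $F=\widetilde F\operatorname{diag}(z-\lambda,1,\dots,1)$, and the first column of $\widetilde F$ is $\mathbf f_\lambda$. The other columns are independent at $\lambda$, and $\Sigma\widetilde F(\lambda)=(1,0,\dots,0)$. Hence $\widetilde F(\lambda)$ is injective. This gives the assertion on $\det F$. It also shows that the principal part of $v$ is a multiple of $c_\lambda/(z-\lambda)$. Applying $\Sigma$ to $Fv=\mathbf e$ at $\lambda$ identifies the multiple. ∎

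**Proposition 2.** *If $k=N$, then $\Lambda$ has density $|E|$ and $M=PW_E$.*

*Proof. Density.* The matrix
$$\Phi(z)=(z+i)^{-1}\operatorname{diag}(e^{-2\pi i\alpha_jz})F(z)$$
is bounded in $\mathbb C_+$. Let $-2\pi\epsilon\le0$ be the mean type of $\det\Phi$. Then $e^{-2\pi i\epsilon z}\det\Phi$ is bounded in $\mathbb C_+$. Suppose $\epsilon>0$, and let $w$ be a column of
$$(z+i)^{-1}e^{-2\pi i\epsilon z}\operatorname{adj}\Phi.$$
Then $\Phi w\in H^2(\mathbb C_+)$. Split $w=h+w_+$, where $h$ has entries in $PW_{[-\epsilon,0]}$ and $w_+$ has entries in $H^2(\mathbb C_+)$.

Now $\Phi h\in H^2(\mathbb C_+)$, and $h$ is bounded in $\mathbb C_-$. So $Fh$ satisfies (1), and therefore $Fh\in\mathcal F$. This forces $h$ to be constant, hence zero. Thus $w\in H^2(\mathbb C_+)$, and every entry of $\operatorname{adj}\Phi$ has mean type at most $-2\pi\epsilon$. The identity $\det\operatorname{adj}\Phi=(\det\Phi)^{N-1}$ gives $(N-1)\epsilon\ge N\epsilon$, a contradiction.

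So $\det\Phi$ has mean type zero. The same argument applies in $\mathbb C_-$, with $\beta_j$ in place of $\alpha_j$. The two mean types of $\det F$ therefore sum to $2\pi|E|$. By Lemma 1 and (Q1), $\Lambda$ has density $|E|$.

*Completeness.* Let $\mathbf h\perp M$, and let $\mathbf h^*(z)$ be the row $\overline{\mathbf h(\bar z)}^{\,T}$. Put
$$\Psi_\pm(z)=\frac1{2\pi i}\int_{\mathbb R}\frac{\mathbf h^*(t)F(t)}{t-z}\,dt,\qquad z\in\mathbb C_\pm.$$
Since $\mathbf h^*F/(t+i)\in L^1$, these rows have bounded type and nonpositive mean type in their half-planes. Since $\mathbf h^*F$ is entire, they extend to entire functions with $\Psi_+-\Psi_-=\mathbf h^*F$.

By (2) and orthogonality, $\Psi_\pm(\lambda)c_\lambda=0$ for $\lambda\in\Lambda\cap\mathbb C_\pm$. By Lemma 1, $U_\pm=\Psi_\pm F^{-1}$ has no poles in $\overline{\mathbb C_\pm}$. As $U_+-U_-=\mathbf h^*$, both rows are entire.

Fix $j$, and put $p_+=e^{2\pi i\alpha_jz}U_+^j$ and $p_-=e^{2\pi i\beta_jz}U_-^j$. By the first part and Cramer's rule, $p_\pm$ has bounded type and nonpositive mean type in $\mathbb C_\pm$. If $h^j$ is the transform of $\varphi\in L^2(I_j)$, then
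$$\int_{I_j}\overline{\varphi(t)}e^{-2\pi itz}dt=e^{-2\pi i\alpha_jz}p_+(z)-e^{-2\pi i\beta_jz}p_-(z).\tag{3}$$
Solving (3) for $p_\pm$ shows that it has the same two properties in the opposite half-plane. By (Q2), both $p_\pm$ have exponential type zero.

Consequently the Borel transform of the right side of (3) is holomorphic off two points. The Borel transform of the left side is the Cauchy integral $\int_{I_j}\overline{\varphi(t)}(w+2\pi it)^{-1}dt$. It therefore has no jump across the segment $-2\pi iI_j$, so $\varphi=0$. Thus $\mathbf h=0$. ∎

## 4. Deficient rank, and the proof of Theorem A

We first construct Paley–Wiener functions that are very small on $\Lambda$.

**Lemma 3.** *Let $I$ be an interval and let $\Omega$ be admissible. There is a $\frac1{10}$-Lipschitz function $R\ge1$, with $\Omega(x)+\log(2+|x|)\le CR(x)$, that has the following property. For every $A>0$, some nonzero $g\in PW_I$ satisfies*
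$$|g|\le e^{-AR(n)}\ \text{ on }D(n,2R(n))\quad(n\in\mathbb Z),\qquad g=0\ \text{ on }\Lambda\setminus\bigcup_{n\in\mathbb Z}D(n,R(n)).$$

*Proof.* Fix $\epsilon=2^{-s}<\min(1,|I|/8)$, with $s$ an integer. Let $\Lambda'=\{\lambda\in\Lambda:|\operatorname{Im}\lambda|<|\operatorname{Re}\lambda|\}$. Consider half-open dyadic intervals $J$ of length at least $1/\epsilon$, and put $d_J=\sup_J|x|$. Call $J$ *heavy* if $|J|=1/\epsilon$, or if more than $\epsilon|J|$ points of $\Lambda'$ satisfy
$$\operatorname{Re}\lambda\in J,\qquad|\operatorname{Im}\lambda|\ge|J|.$$
In the second case, these points contribute at least $\epsilon|J|^2/(2d_J^2)$ to $\sum|\operatorname{Im}(1/\lambda)|$. That case cannot occur if $0$ is an endpoint of $J$. Hence the maximal heavy intervals form a partition $\mathcal J$ of $\mathbb R$, and
$$\sum_{J\in\mathcal J}|J|^2/d_J^2<\infty.\tag{4}$$

Call $\lambda\in\Lambda$ *deep* if $\lambda\notin\Lambda'$, or if $\operatorname{Re}\lambda\in J\in\mathcal J$ and $|\operatorname{Im}\lambda|\ge2|J|$. The parent of $J$ is not heavy, so at most $2\epsilon|J|$ deep points of $\Lambda'$ lie over $J$. There are none if $0$ is an endpoint of $J$. Match these points with distinct points $\mu\in J\cap(2\epsilon)^{-1}\mathbb Z$. Then
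$$|1/\lambda-1/\mu|\le C\big(|J|/d_J^2+|\operatorname{Im}(1/\lambda)|\big),$$
which is summable by (4). On $\Lambda\setminus\Lambda'$ we have $\sum1/|\lambda|<\infty$. Match those points with a lacunary sequence of odd multiples of $(4\epsilon)^{-1}$. By (Q4), a nonzero $g_1\in PW_{|I|/2}$ vanishes at all deep points. Normalize it so that $|g_1|\le1$ on $\mathbb R$.

For a sufficiently small $c>0$, put
$$R(x)=\max\Big\{c\,\Omega(x),\ c\log(2+|x|),\ \sup_{J\in\mathcal J}\big(4|J|-\tfrac1{10}\operatorname{dist}(x,J)\big)_+\Big\}.$$
The tent over $J$ has integral $O(|J|^2)$. For all but finitely many $J$, it is supported where $|x|\asymp d_J$. So $R$ is $\frac1{10}$-Lipschitz and, by (4), admissible. A point $\lambda$ that is not deep lies in $D(n,R(n))$ for $n=\lfloor\operatorname{Re}\lambda\rfloor$.

By (Q3), choose $g_2\ne0$ with spectrum in the middle half of $I$ and $|g_2|\le e^{-A'R}$ on $\mathbb R$. Put $g=g_1g_2\in PW_I$. On $[n-5R(n),n+5R(n)]$ we have $R\ge R(n)/2$. This interval has harmonic measure at least $1/2$ as seen from $D(n,2R(n))$. The Poisson inequality gives $\log|g|\le(C_I-A'/4)R(n)$ on that disc. Take $A'$ large. ∎

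We shall use the following observation twice. By (2), every $\mathbf f\in M$ satisfies $\mathbf f(z)\in\operatorname{ran}F(z)$ for $z\notin\Lambda$. Therefore
$$\text{if a nonzero }k\times k\text{ minor of }F\text{ omits row }j,\text{ then }M\cap PW_{I_j}=\{0\}.\tag{5}$$

**Proposition 4.** *Suppose $k<N$. Then condition (c) of Theorem A fails. Moreover, for every $j$, some nonzero $k\times k$ minor of $F$ omits row $j$.*

*Proof.* By (5), there is a component $I$ of $E$ with $M\cap PW_I=\{0\}$. Suppose $0\ne g\in PW_I$ and the series $\sum g(\lambda)f_\lambda$ converges after its terms are collected in finite groups. Its sum lies in $M$ and agrees with $g$ on $\Lambda$, so it equals $g$. This is impossible. We construct such a $g$ if either assertion is false.

First suppose (c) holds, and apply Lemma 3 to its weight $\Omega$. The disc $D(n,R(n))$ contains $O(1+|n|)$ points of $\Lambda$, and at each of them $\|f_\lambda\|\le e^{CR(n)}$. For large $A$ the series converges absolutely.

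Next suppose that deleting row $j$ lowers the rank of $F$ over the field of meromorphic functions. Then there is a meromorphic vector $v$ with $Fv=\mathbf e_j$, the $j$th coordinate vector. By Lemma 1, its only poles are simple poles on $\Lambda$, with residues $c_\lambda$.

By Cramer's rule, $v=V/\Delta$, where $\Delta$ is a nonzero $k\times k$ minor. Multiply $V$ and $\Delta$ by a small multiple of $(\sin z/z)^N$. We may then assume $|V|,|\Delta|\le e^{\tau|y|}$ for some $\tau$. The function
$$\Omega(x)=\inf_{t\in\mathbb R}\big(-\log|\Delta(t)|+|x-t|\big)$$
is Lipschitz and lies between $0$ and $-\log|\Delta(x)|$, so it is admissible. Take $R$ from Lemma 3.

Within distance $CR(n)$ of $n$ there is a real point where $|\Delta|\ge e^{-CR(n)}$. By (Q5), there is a disc $D_n$ with centre $n$ and radius in $(R(n),2R(n))$ such that $|\Delta|\ge e^{-C'R(n)}$ on $\partial D_n$. This circle avoids $\Lambda$, and $|v|\le e^{C''R(n)}$ on it.

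Enumerate $\mathbb Z$, and let $Q_n$ be $D_n$ with the closures of the earlier discs removed. If the closures of $D_n$ and $D_{n'}$ meet, then $2/3\le R(n')/R(n)\le3/2$. So $\partial Q_n$ consists of arcs of $O(R(n))$ circles and has length $O(R(n)^2)$. On these arcs $|v|\le e^{CR(n)}$.

Define
$$K_w(z)=\frac{F(z)-\operatorname{diag}\big(e^{2\pi i\alpha_s(z-w)}\big)_{s=1}^N\,F(w)}{z-w}.$$
By (1), its columns lie in $\mathcal P$. Estimating directly for $|z-w|\ge1$, and by the maximum principle for $|z-w|<1$, gives
$$\|K_w\|\le C(1+|w|)e^{C|\operatorname{Im}w|}.$$
Thus $w\mapsto K_w$ is entire with values in $\mathcal P^k$. Also $K_\lambda c_\lambda=\mathbf f_\lambda$. The residue theorem yields
$$\sum_{\lambda\in\Lambda\cap Q_n}g(\lambda)\mathbf f_\lambda=\frac1{2\pi i}\int_{\partial Q_n}g(w)K_wv(w)\,dw.$$
For $g$ from Lemma 3, the norm of this vector is at most $e^{(C-A)R(n)}$, with $C$ independent of $A$. This is summable when $A$ is large. Finally, $g$ vanishes on $\Lambda\setminus\bigcup Q_n$. So the grouped series converges. ∎

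**Proof of Theorem A.** If $k=N$, Proposition 2 gives (i).

Suppose $k<N$. Proposition 4 and (5) give $M\cap PW_{I_j}=\{0\}$ for every $j$. Let $\Delta$ be a nonzero $k\times k$ minor that omits the row of a longest interval. It vanishes on $\Lambda$. After multiplication by a suitable exponential,
$$|\Delta(z)|\le C(1+|z|)^Ne^{\pi(|E|-\ell)|y|}.$$
By (Q1), $D_+(\Lambda)\le|E|-\ell$. This is (ii).

It remains to exclude (a), (b) and (c) when $k<N$. Proposition 4 excludes (c).

In case (b) we have $|E|-\ell<\ell$. Multiply $\Delta$ by the transform of a smooth bump supported close to the centre of the longest interval. The product is a nonzero element of $PW_E$ that vanishes on $\Lambda$, a contradiction.

In case (a) we must have $N=2$ and $k=1$. Then $F(\lambda)=0$ on $\Lambda$, so both $(F^1,0)^T$ and $(0,F^2)^T$ lie in the one-dimensional space $\mathcal F$. One row of $F$ therefore vanishes identically. Deleting the other row contradicts Proposition 4. ∎

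## 5. An exact set for one interval, with dense blocks

We turn to Theorem B. The notation of Sections 3 and 4 is no longer in use. Put
$$x_n=4^n,\qquad B_n=x_nn^{-2/3},\qquad L_n=x_nn^{-1/4}.$$
These scales are chosen so that
$$\sum\frac{B_n^2}{x_n^2}<\infty,\qquad\frac{L_n}{x_n}\to0,\qquad\sum_{n\ge2}\frac{B_nL_n}{x_n^2\log n}=\infty.\tag{6}$$

**Lemma 5.** *Let $K>0$ and let $q\ge3$ be an integer. There is $c\in(0,1/4)$ such that the following holds for all sufficiently large integers $T$. For every $\rho\in[0,1]$ there are sets $X\subset\mathbb Z$ and $\Gamma_1\subset T^{-1}(\mathbb Z\pm1/q)$, of densities $1-\rho$ and $\rho$, with these properties.*

*(a) No nonzero function in $PW_1$ vanishes on $X\cup\Gamma_1$. There is an entire function $S_1$ with simple zeros exactly on this set, and $S_1/(z-t)\in PW_1$ for each zero $t$.*

*(b) For large $n$, $\operatorname{dist}(x_n,X)\ge2L_n-1$. With $b_n=cB_n$, each of the two progressions $T^{-1}(\mathbb Z\pm1/q)$ contains at least $Kb_n-O(1)$ points of $\Gamma_1\cap[x_n-b_n,x_n+b_n]$.*

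*Proof. Step 1: a phase function.* Write $\widetilde\psi(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\psi(t)}{x-t}dt$. For $\psi_0=(1-2|x|)_+^2$ we have $\psi_0''=8\cdot\mathbf 1_{[-1/2,1/2]}-8\delta_0$. Hence $\widetilde\psi_0'=\frac1\pi\log|\cdot|*\psi_0''$ is bounded below and tends to $+\infty$ at $0$. Mollifying a small multiple of $\psi_0$ gives $0\le\psi\in C_c^\infty(-1,1)$ and $c\in(0,1/4)$ with
$$\widetilde\psi'\ge-\tfrac14\ \text{ on }\mathbb R,\qquad\widetilde\psi'\ge K\ \text{ on }[-c,c].$$
Also $\widetilde\psi'\le0$ off $[-1,1]$.

In this proof $n\ge n_0$, where $n_0$ is large. Call the intervals $[x_n-B_n,x_n+B_n]$ *blocks*. Put
$$W(x)=\sum_nB_n\psi\Big(\frac{x-x_n}{B_n}\Big),\qquad\Theta(z)=z+\frac1\pi\int W(t)\Big(\frac1{z-t}+\frac1t\Big)dt\quad(y>0).$$
Let $U\ge0$ be the Poisson extension of $W$ to both half-planes. Then $\operatorname{Im}\Theta=y-U$, and
$$\Theta'(z)=1+\sum_n\chi\Big(\frac{z-x_n}{B_n}\Big),\qquad\chi(s)=\frac1\pi\int\frac{\psi'(t)}{s-t}dt=O\Big(\frac1{1+|s|^2}\Big).\tag{7}$$
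For any $z$, all but at most one $n$ satisfy $|z-x_n|\ge x_n/2$. The corresponding terms total at most $C\sum B_n^2/x_n^2\le1/4$ in absolute value. So $U$ is Lipschitz. Moreover, the boundary function $\phi=\operatorname{Re}\Theta$ satisfies
$$\tfrac12\le\phi'\le C,\qquad\phi'\le1\text{ off the blocks},\qquad\phi'\ge K\text{ on }[x_n-b_n,x_n+b_n].$$
Integrating (7) gives
$$|\phi(x)-x|\le C\sum_{x_n\le2|x|}B_n+C|x|\sum_{x_n>2|x|}B_n^2/x_n^2=o(|x|).$$

*Step 2: the points.* Let $t_k=\phi^{-1}(k)$ for $k\in\mathbb Z$, and let $T>\sup\phi'$. The union of the intervals $[x_n-2L_n,x_n+2L_n]$ has density zero. So we can choose $\mathcal K\subset\mathbb Z$ of density $1-\rho$ such that $t_k$ avoids this union for all $k\in\mathcal K$.

Let $X=\{\lfloor t_k\rfloor:k\in\mathcal K\}$. These integers are distinct, since $t_{k+1}\ge t_k+1$ for $k\in\mathcal K$. For $k\notin\mathcal K$, move $t_k$ to a nearest point of $T^{-1}(\mathbb Z+(-1)^k/q)$. The resulting points are distinct; call their set $\Gamma$. The sets $X$ and $\Gamma$ have the required densities and satisfy (b).

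Let $n_Z$ be an integer-valued counting function of $Z=X\cup\Gamma$. Then $n_Z-\phi$ is bounded, and is uniformly Lipschitz between its jumps. In $\mathbb C_+$ define
$$S(z)=\exp\Big(-i\pi\Theta(z)+\int(n_Z-\phi)(t)\Big(\frac1{z-t}+\frac t{1+t^2}\Big)dt\Big).$$
The argument of $S$ is locally bounded and has boundary values $-\pi n_Z$. By reflection, $S$ extends to an entire function with simple zeros exactly on $Z$. At any fixed positive distance from $Z$, the integral is $O(\log(2+|z|))$. There we have
$$\log|S(z)|=\pi|y|-\pi U(z)+O(\log(2+|z|)).\tag{8}$$
Delete finitely many points of $\Gamma$ and divide $S$ by the corresponding linear factors. In this way we arrange $S\in PW_1$ while keeping (8).

*Step 3: if $g\in PW_1$ vanishes at the zeros of $S$, then $h=g/S$ is a polynomial of bounded degree.* The argument is of the type used by Benedicks [Be]. By (8) and the maximum principle, $|h|\le C(1+|z|)^pe^{\pi U}$ everywhere, with an integer $p$ independent of $g$. Subtract from $h$ its Taylor polynomial of degree $p-1$ and divide by $z^p$. This gives an entire $h_1$ with $|h_1|\le C_1e^{\pi U}$.

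The subharmonic function $v=\log^+|h_1/C_1|$ vanishes on $\mathbb R$ off the blocks. Since $h_1$ is in the Smirnov class of both half-planes, $v$ is at most the Poisson integral of its boundary values. Let $M_n\le CB_n$ be its maximum on the $n$th block, and put
$$\kappa=\sum M_nB_n/x_n^2<\infty.$$
The circle $|z-x_n|=x_n/2$ is at distance at least $x_k/4$ from the $k$th block, for every $k$. So $v(z)\le11\kappa|y|$ on this circle.

The function $\operatorname{Re}\sqrt{B_n^2-(z-x_n)^2}$ is at least $|y|$. It is harmonic off the two real rays $|x-x_n|\ge B_n$, and $v$ vanishes on the parts of these rays inside the circle. The maximum principle gives $M_n\le11\kappa B_n$. Hence $\kappa\le11\kappa\sum_{n\ge n_0}n^{-4/3}$. For large $n_0$ this forces $\kappa=0$. So $h_1$ is bounded, and $\deg h\le p$.

*Step 4.* The functions in $PW_1$ that vanish at the zeros of $S$ are therefore exactly the products $Sh$ with $\deg h\le s$, for some $s\ge0$. Add $s+1$ unused points of $T^{-1}(\mathbb Z\pm1/q)$ to $\Gamma$, and multiply $S$ by the corresponding linear factors. This gives $\Gamma_1$ and $S_1$. ∎

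## 6. Proof of Theorem B

### 6.1. The set and the plan

Let $r=N-1\ge2$. Put
$$a_0=0,\qquad a_j=q^{j-1},\qquad\ell_j=a_j-a_{j-1}\quad(1\le j\le r),\qquad\ell_0=\ell=\ell_r.$$
Then $1=\ell_1<\ell_2<\dots<\ell_r$, and $\ell_j$ is even for $j\ge2$. Apply Lemma 5 with $K=20\ell$, a large integer $T>\ell+2$, and $\rho=d/a_r$. Define
$$E=\bigcup_{j=0}^r\big(a_jT+[-\ell_j/2,\ell_j/2]\big).$$
This set does not depend on $d$. It satisfies $|E|-\ell=a_r$ and $\ell/|E|=(q-1)/(2q-1)$.

With $\zeta(z)=e^{2\pi iTz}$, the elements of $PW_E$ are the sums
$$f=\sum_{j=0}^r\zeta^{a_j}f_j,\qquad f_j\in PW_{\ell_j}.$$
We shall choose a meromorphic Blaschke product $m$ and put
$$u=\sum_{j=0}^rm^{a_j}f_j,\qquad\mathcal W=\{f\in PW_E:u\equiv0\}.$$
The subspace $\mathcal W$ is closed. It meets $PW_{\ell_0}$ trivially, so it has infinite codimension. With $\theta=\zeta/m$, every $f\in PW_E$ satisfies
$$f=u+\sum_{j=1}^r(\theta^{a_j}-1)\,m^{a_j}f_j.\tag{9}$$

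We construct $\Lambda$ with two properties.

**(I)** No nonzero $f\in\mathcal W$ vanishes on $\Lambda$, and there are $f_\lambda\in\mathcal W$ with $f_\lambda(\mu)=\delta_{\lambda\mu}$ on $\Lambda$.

**(II)** Every $f\in PW_E$ that vanishes on $\Lambda$ belongs to $\mathcal W$.

Together they show that $\Lambda$ is exact for $E$ and that $M\subset\mathcal W$.

The poles of $m$ are what make small densities possible. Once $u\equiv0$ is known, each pole imposes $a_r$ conditions on $(f_1,\dots,f_r)$ without using any point of $\Lambda$. For $d=|E|-\ell$ one may take $X=\emptyset$ and $m=1$.

### 6.2. The frequencies

For $2\le j\le r$ and $1\le\nu\le\ell_j/2$, put $s_{j\nu}=(\nu+q^{-j})/T$ if $j<r$, and $s_{r\nu}=\nu/T$. These numbers lie in $(0,1/2)$. Define
$$\Gamma_j=\{k\pm s_{j\nu}:k\in\mathbb Z\setminus X,\ 1\le\nu\le\ell_j/2\},$$
$$S_j(z)=\sin^{\ell_j}(\pi z)\prod_{k\in\mathbb Z\setminus X}\ \prod_\nu\Big(1-\frac{s_{j\nu}^2}{(z-k)^2}\Big).$$
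For every $1\le j\le r$, the zeros of $S_j$ are the points of $\Gamma_j$, which are simple, and the points of $X$, which have order $\ell_j$. On $\Gamma_j$ we have $\zeta=\exp(\pm2\pi iq^{-j})$ if $j<r$, and $\zeta=1$ if $j=r$.

The sets $X,\Gamma_1,\dots,\Gamma_r$ are disjoint subsets of the lattice $4\eta\mathbb Z$, where $4\eta=(q^rT)^{-1}$. Let $\mathcal O=\{z:\operatorname{dist}(z,4\eta\mathbb Z)\ge\eta\}$. Since $\sum_k|z-k|^{-2}$ is bounded on $\mathcal O$,
$$|S_j(z)|\asymp e^{\pi\ell_j|y|}\qquad(z\in\mathcal O,\ j\ge2).\tag{10}$$

Fix a sufficiently small $\delta>0$. For $k\in X$, let $0<\delta_k\le\delta2^{-|k|}$. These numbers will be chosen in §6.3, and *all constants until then are independent of them*. Put
$$p_k=k-i\delta_k,\qquad m(z)=\prod_{k\in X}\frac{z-\bar p_k}{z-p_k}.$$
Then $|m|=1$ on $\mathbb R$ and $|m|\le1$ in $\mathbb C_+$. If $|z-k|\ge\eta$, then $1+|z|\le C(1+|k|)|z-k|$. Therefore
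$$|m(z)-1|\le\frac{C\delta}{1+|z|}\qquad\text{when }\operatorname{dist}(z,X)\ge\eta.\tag{11}$$

Apply the intermediate value theorem to $\arg\theta$. For each $\gamma\in\Gamma_j$ we obtain a real point $\gamma'$ with $|\gamma'-\gamma|\le C\delta/(1+|\gamma|)\le\eta/2$ and
$$\theta(\gamma')=\zeta(\gamma)\quad(j<r),\qquad\qquad\theta(\gamma')=\exp(i\delta e^{-|\gamma|})\quad(j=r).\tag{12}$$
Set
$$\Lambda_j=\{\gamma':\gamma\in\Gamma_j\},\qquad\Lambda=\Lambda_1\cup\dots\cup\Lambda_r.$$
This set is real and uniformly discrete. Its density is $\rho(\ell_1+\dots+\ell_r)=d$.

Move the zeros of $S_j$ accordingly:
$$G_j(z)=S_j(z)\prod_{\gamma\in\Gamma_j}\frac{z-\gamma'}{z-\gamma}\prod_{k\in X}\Big(\frac{z-p_k}{z-k}\Big)^{\ell_j}.$$
The displacements are at most $\eta/2$ and are bounded in $\ell^2$. By Cauchy–Schwarz,
$$|G_j|\asymp|S_j|\quad\text{on }\mathcal O.\tag{13}$$
For $j\ge2$, (10) and the maximum and minimum principles also give $|G_j'|\asymp1$ on $\Lambda_j$.

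### 6.3. Proof of (I)

Call a family $(\xi_i)$ of continuous functionals on a Hilbert space *exact* if its common kernel is zero and it has dual vectors $v_i$, meaning $\xi_i(v_{i'})=\delta_{ii'}$.

**Scalar systems.** For each $1\le j\le r$, the functionals
$$g\mapsto g(\lambda)\quad(\lambda\in\Lambda_j),\qquad g\mapsto g^{(\nu)}(p_k)\quad(k\in X,\ 0\le\nu<\ell_j)$$
form an exact family on $PW_{\ell_j}$. We call those of the second kind *jets*.

Indeed, suppose they all annihilate $g$. If $j=1$, then by (13) the entire function $gS_1/G_1$ lies in $PW_1$ and vanishes on $X\cup\Gamma_1$. So $g=0$ by Lemma 5(a). If $j\ge2$, then $g/G_j$ is entire, is bounded by (10) and (13), and tends to zero along the line $y=1$. Again $g=0$.

The dual vectors are the functions $G_j/(G_j'(\lambda)(z-\lambda))$ and suitable linear combinations of $G_j/(z-p_k)^\nu$, $1\le\nu\le\ell_j$. By (13), the norms of the latter quotients are bounded in terms of $k$ alone. The zero-free function $G_j/(z-p_k)^{\ell_j}$ is bounded above and below on $D(k,\eta)$, also in terms of $k$ alone. So the vectors dual to the jets at $p_k$ have norms at most some $C_k$, independent of the numbers $\delta_{k'}$.

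For $j\ge2$, any data $(w_\lambda)\in\ell^2(\Lambda_j)$ are interpolated by
$$G_j(z)\sum_{\lambda\in\Lambda_j}\frac{w_\lambda}{G_j'(\lambda)(z-\lambda)}.\tag{14}$$
This function lies in $PW_{\ell_j}$, has zero jets, and has norm at most $C\|w\|_2$. To see this, use (10), (13) and the Bessel inequality $\|\sum w_\lambda/(x+i-\lambda)\|_2\le C\|w\|_2$ for separated real points.

**A triangular system.** Let $\lambda\in\Lambda_j$. By (12), at $\lambda$ we have
$$\theta^{a_i}=1\ \ (i>j),\qquad\theta^{a_j}\ne1,\qquad|\theta^{a_i}-1|\le|\theta^{a_j}-1|\ \ (i<j).$$
By (9), for $f\in\mathcal W$ the value $f(\lambda)$ is a fixed nonzero multiple of
$$\xi_\lambda(f_1,\dots,f_r)=f_j(\lambda)+\sum_{1\le i<j}c_{i\lambda}f_i(\lambda),\qquad|c_{i\lambda}|\le1.$$

On $\mathcal H=\bigoplus_{j=1}^rPW_{\ell_j}$, the functionals $\xi_\lambda$ together with all the jets $f_j^{(\nu)}(p_k)$ form an exact family. Their common kernel is zero by induction on $j$. To construct the vector dual to a functional at level $j$, put $f_i=0$ for $i<j$ and take the scalar dual vector as $f_j$. Then choose $f_{j+1},\dots,f_r$ successively by (14), so as to annihilate the remaining $\xi_\lambda$. The required data are in $\ell^2$ by the Plancherel–Pólya inequality. The vectors dual to the jets at $p_k$ have norms at most $CC_k$.

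**The conditions at the poles.** Let $\Pi_j$ be the orthogonal projection of $PW_\ell$ onto the functions that vanish to order at least $\ell_j$ at every $p_k$. Put $R_jg=m^{\ell_j}\Pi_jg$. In $\mathbb C_+$ this multiplies $\Pi_jg$ by an inner function. In $\mathbb C_-$ it divides out a Blaschke factor. So $R_j$ is a contraction of $PW_\ell$, and $R_jg$ vanishes to order at least $\ell_j$ at every $\bar p_k$.

For $(f_1,\dots,f_r)\in\mathcal H$ define
$$h_r=f_r,\qquad h_j=f_j+R_{j+1}h_{j+1}\quad(1\le j<r).$$
We have $\ell_{j+1}\ge\ell_j$ and $|p_k-\bar p_k|=2\delta_k$. Bernstein's inequality therefore gives
$$|h_j^{(\nu)}(p_k)-f_j^{(\nu)}(p_k)|\le C\delta_k\|(f_1,\dots,f_r)\|\qquad(0\le\nu<\ell_j).$$

We use the Krein–Milman–Rutman perturbation argument. Let $v_{jk\nu}\in\mathcal H$ be the vectors dual to the jets, and set
$$A(f_1,\dots,f_r)=\sum_{j,k,\nu}\big(h_j^{(\nu)}(p_k)-f_j^{(\nu)}(p_k)\big)v_{jk\nu}.$$
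Then $\|A\|\le C\sum_k\delta_kC_k$. *Now fix the $\delta_k$ so small that $\|A\|<1$.* Composition with the invertible operator $\mathrm{Id}+A$ leaves every $\xi_\lambda$ unchanged and turns $f_j^{(\nu)}(p_k)$ into $h_j^{(\nu)}(p_k)$. Hence
$$\{\xi_\lambda\}\cup\{h_j^{(\nu)}(p_k)\}\quad\text{is an exact family on }\mathcal H.\tag{15}$$

It remains to check that $f\mapsto(f_1,\dots,f_r)$ maps $\mathcal W$ bijectively onto the common kernel of the functionals $h_j^{(\nu)}(p_k)$.

On that kernel, $\Pi_jh_j=h_j$ for all $j$. So $\sum_{j\ge1}m^{a_j}f_j=R_1h_1\in PW_\ell$. Taking $f_0=-R_1h_1$ gives the unique corresponding element of $\mathcal W$.

Conversely, let $f\in\mathcal W$. For $j\ge1$,
$$\sum_{i\ge j}m^{a_i-a_j}f_i=-\sum_{i<j}m^{a_i-a_j}f_i.$$
The right side vanishes to order at least $a_j-a_{j-1}=\ell_j$ at every pole $p_k$. By downward induction on $j$, the left side equals $h_j$. So all the $h_j^{(\nu)}(p_k)$ vanish.

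Property (I) now follows from (15).

### 6.4. Proof of (II)

Let $f\in PW_E$ vanish on $\Lambda$. Constants may now depend on $f$, and $n$ is large. Put $\omega=e^{2\pi i/q}$ and
$$u_\pm=u+(\omega^{\pm1}-1)\,mf_1.$$
Since $\omega\ne\omega^{-1}$, the function $u$ is a fixed linear combination of $u_+$ and $u_-$. By Lemma 5(b) and (11), all three functions are holomorphic in $D_n=D(x_n,L_n+1)$ and are bounded there by $Ce^{\pi\ell|y|}$.

**The dense blocks make $u$ small near $x_n$.** At a point of $\Lambda_1$ where $\theta=\omega^{\pm1}$, formula (9) reads $f=u_\pm$. By Lemma 5(b), each of $u_\pm$ therefore has at least $Kb_n-O(1)$ zeros in $D(x_n,b_n)$. The corresponding Blaschke factors for the disc $D(x_n,4b_n)\subset D_n$ have modulus at most $8/17<1/2$ on $D(x_n,b_n)$. Since $K=20\ell$ and $20\log2>4\pi+1$, we obtain
$$|u|\le Ce^{4\pi\ell b_n}2^{-Kb_n}\le Ce^{-b_n}\qquad\text{on }D(x_n,b_n).\tag{16}$$

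**The set $\Lambda_r$ spreads this smallness.** By (9) and (12), $|u(\lambda)|\le Ce^{-|\lambda|}$ for $\lambda\in\Lambda_r$. Put
$$P_n(z)=\sum_{\lambda\in\Lambda_r\cap D_n}\frac{u(\lambda)}{G_r'(\lambda)(z-\lambda)},\qquad H_n=\frac u{G_r}-P_n.$$
The only zeros of $G_r$ in $D_n$ are the simple zeros on $\Lambda_r$. So $H_n$ is holomorphic in $D_n$. Also $|P_n|\le Ce^{-x_n/2}$ on $\mathcal O$, and $|G_rP_n|\le Ce^{-x_n/2}$ on $\mathbb R$.

Since $\ell_r=\ell$, we have $|G_r|\asymp e^{\pi\ell|y|}$ on $\mathcal O$, which matches the growth bound for $u$. Using (16), and the maximum principle in the discs omitted from $\mathcal O$, we get
$$|H_n|\le C\ \text{ on }D(x_n,L_n),\qquad|H_n|\le Ce^{-b_n}\ \text{ on }D(x_n,b_n/2).$$
Hadamard's three circles theorem gives, on $D(x_n,L_n/2)$,
$$\log|H_n|\le C-\frac{b_n\log2}{\log(2L_n/b_n)}\le C-\frac{c'B_n}{\log n},$$
with $c'>0$. The function $G_r$ is bounded on $\mathbb R$, and $u=G_rH_n+G_rP_n$. Therefore
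$$\log|u(x)|\le C-\frac{c'B_n}{\log n}\qquad\text{for real }x\text{ with }|x-x_n|<L_n/2.$$

These intervals are disjoint, and $u$ is bounded on $\mathbb R$. The divergent series in (6) now gives
$$\int_{\mathbb R}\frac{\log|u(x)|}{1+x^2}\,dx=-\infty.$$
But $e^{i\pi\ell z}u$ is bounded and holomorphic in $\mathbb C_+$, because $|m|\le1$ there. Hence $u\equiv0$, that is, $f\in\mathcal W$.

This proves (II) and completes the proof of Theorem B. ∎

## References

[AI] S. A. Avdonin, S. A. Ivanov, *Families of Exponentials*, Cambridge University Press, 1995.

[BB] A. Baranov, Yu. Belov, *Systems of reproducing kernels and their biorthogonal: completeness or incompleteness?*, Int. Math. Res. Not. (2011); arXiv:1005.1197.

[BBK] A. Baranov, Yu. Belov, A. Kuznetsov, *Systems biorthogonal to exponential systems on a finite union of intervals*, arXiv:2207.13336.

[Be] M. Benedicks, *Positive harmonic functions vanishing on the boundary of certain domains in $\mathbb R^n$*, Ark. Mat. 18 (1980), 53–72.

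[BFLT] S. Bertolini, E. Florit-Simon, L. Liehr, M. A. Taylor, *Universal completeness of exponentials*, arXiv:2609.20805.

[BM1] A. Beurling, P. Malliavin, *On Fourier transforms of measures with compact support*, Acta Math. 107 (1962), 291–309.

[BM2] A. Beurling, P. Malliavin, *On the closure of characters and the zeros of entire functions*, Acta Math. 118 (1967), 79–93.

[KN] G. Kozma, S. Nitzan, *Combining Riesz bases*, Invent. Math. 199 (2015), 267–285.

[La] H. J. Landau, *A sparse regular sequence of exponentials closed on large sets*, Bull. Amer. Math. Soc. 70 (1964), 566–569.

[Le] B. Ya. Levin, *Lectures on Entire Functions*, American Mathematical Society, 1996.

[Ni] S. Nitzan, *On uniformly minimal and 'uniformly complete' exponential systems*, arXiv:2412.08791.

[OU] A. Olevskii, A. Ulanovskii, *Functions with Disconnected Spectrum*, American Mathematical Society, 2016.

[Re] R. Redheffer, *Two consequences of the Beurling–Malliavin theory*, Proc. Amer. Math. Soc. 36 (1972), 116–122.

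[Y] R. M. Young, *On complete biorthogonal systems*, Proc. Amer. Math. Soc. 83 (1981), 537–540.
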